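\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Zt}{{\mathbb{Z}_2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\U}{\mathrm{U}}

\title[Bott periodicity by a Schur complement]{Bott periodicity for free-fermion ground states\\ by a Schur complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kennedy and Zirnbauer that homotopy classes of gapped free-fermion ground states are unchanged when a momentum-like dimension is added and the symmetry index is raised, or a position-like dimension is added and the index is lowered. One homotopy of $2\times2$ block matrices handles both kinds of dimension and all symmetry classes. The tools are the Stone--Weierstrass theorem, linear algebra and the connectivity of spheres. Neither Morse theory nor $K$-theory is used, and the classical Bott periodicity theorems are obtained as special cases instead of being assumed. The range of validity is explicit.
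\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a classification problem that can be posed in a few lines. Let $W=\C^{2n}$ carry a Hermitian scalar product $\langle\,,\rangle$ and an anti-unitary involution $\gamma$, and hence the symmetric bilinear form $\{w,w'\}=\langle\gamma w,w'\rangle$. For a subspace $A\subset W$, write $A^{\rm c}$ for its orthogonal complement and $A^\perp$ for its annihilator under $\{\,,\}$. Suppose that $J_1,\dots,J_s$ preserve both forms and obey
\begin{equation}\label{eq:cliff}
J_lJ_{l'}+J_{l'}J_l=-2\delta_{ll'} .
\end{equation}
The group $\Zt$ then acts by $A\mapsto A^\perp$ on the classifying space
\[
C_s(n)=\{A\subset W\mid J_1A=\dots=J_sA=A^{\rm c}\}.
\]
Choose a fixed point $A_*$ as base point. For a based $\Zt$-space $M$, the problem is to determine the set $[M,C_s(n)]_*^{\Zt}$ of homotopy classes of based equivariant maps.

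\subsection{Motivation}

If $M$ is momentum space, with the involution $k\mapsto-k$, such a map is the ground state of a gapped free-fermion system of symmetry class $s$. It assigns to $k$ the space $A_k$ of quasi-particle annihilation operators. The homotopy classes are the topological phases listed in Kitaev's Periodic Table \cite{Kitaev}, which Teo and Kane \cite{TK} extended to systems with defects by admitting position-like coordinates.

The pattern of the table is explained by the main theorem of Kennedy and Zirnbauer \cite[Section~7]{KZ}. For a path-connected $\Zt$-CW complex $M$ whose dimension is small compared to the number of bands, it provides bijections
\begin{equation}\label{eq:main}
[SM,C_{s-1}(n)]_*^{\Zt}\;\simeq\;[M,C_s(n)]_*^{\Zt}\;\simeq\;[\tilde SM,C_{s+1}(2n)]_*^{\Zt}.
\end{equation}
The involution fixes the suspension coordinate of $SM$ and reverses that of $\tilde SM$. Our aim is an elementary proof of \eqref{eq:main}.

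\subsection{Relation to previous work}

The proof in \cite{KZ} takes as input the real and complex periodicity theorems of Bott, which rest on Morse theory for path spaces \cite{Bott,Milnor}. These give the left bijection. The right one is first established for $s=2$ and $s=6$, by means of a second real structure and a fibration special to those classes. It is then carried to the other classes by iterating the left bijection and using the eightfold periodicity of Clifford algebras.

For infinitely many bands, \eqref{eq:main} becomes a form of the periodicity theorems of $K$-theory due to Atiyah \cite{Atiyah}, Wood \cite{Wood}, Karoubi \cite{Karoubi} and Van Daele \cite{VD}. See \cite{Kellendonk} for the link with insulators and \cite{AS} for a recent treatment by group completion. Bott's theorems also have proofs by quasifibrations \cite{AP,Behrens}.

Our argument is closest to that of Atiyah and Bott \cite{AB} and its descendants \cite{Atiyah,Wood,VD}. From it we take the plan: approximate, linearize at the cost of enlarging the matrices, and finish with a spectral projection. Writing a self-adjoint rational function as the Schur complement of a self-adjoint linear pencil is a standard device in realization theory and random matrix theory \cite{Anderson,HMS}. The form \eqref{eq:beta} of the Bott map is the one used in \cite{TK}, and the idea that gapped systems are stably equivalent to Dirac operators is Kitaev's \cite{Kitaev}. Section~\ref{sec:incl} is the usual stability argument for the classical groups, arranged so as to avoid the case distinctions of \cite[Section~8]{KZ}. No theorem from these works is assumed in our proof of \eqref{eq:main}.

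\subsection{Results}

We prove both bijections \eqref{eq:main} for every path-connected $\Zt$-CW complex $M$, finite or not, with
\[
\dim M\le\mu-4
\]
(Theorems \ref{thm:pos} and \ref{thm:mom}). Here $\mu=n/2^{\lfloor s/2\rfloor}$ unless $s\equiv2\bmod4$. In that case the component of $A_*$ is a Grassmannian $\U_{p+q}/\U_p\times\U_q$, and $\mu=\min(p,q)$. This is the sense in which the number of bands has to be large; see Remark \ref{rem:mu} and \cite[Section~8]{KZ}. For every $s$, the right bijection is induced by the diagonal map of \cite{KZ} itself. The finer, class-dependent bounds of \cite{KZ} come out of the same proof.

The simplification comes from the way we linearize. We approximate an arbitrary path by means of the \emph{inverses of rescaled Bott paths}. The auxiliary block of the linearization is then itself a Bott path, so adjoining it amounts to adding trivial bands, and it has all the required symmetries from the start. As a result, linearization takes the single formula \eqref{eq:F}, with no induction on a degree and no dependence on $s$ or on the type of suspension. The same formula yields surjectivity and injectivity, so no inverse map has to be constructed.

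\subsection{Plan of paper}

Section \ref{sec:set} rewrites the problem in terms of operators. Section \ref{sec:bott} introduces the Bott map and deforms linear pencils into Bott paths. Section \ref{sec:lin} deforms arbitrary paths into linear pencils by adding bands, and Section \ref{sec:incl} shows when added bands can be removed. The theorems are deduced in Section \ref{sec:bij}. Section \ref{sec:bounds} refines the bounds.

\section{From ground states to Clifford generators}\label{sec:set}

\subsection{Classifying spaces}

For an operator $a$ on $W$ put $\bar a=\gamma a\gamma$. We call $a$ \emph{real} if $\bar a=a$ and \emph{imaginary} if $\bar a=-a$. A unitary operator preserves $\{\,,\}$ exactly when it is real.

\begin{definition}
A \emph{module} is a finite-dimensional Hermitian space $W$ with an anti-unitary involution $\gamma$ and unitary generators $J_1,\dots,J_m$ that satisfy \eqref{eq:cliff}, each of them real or imaginary. We denote by $\widehat C(J_1,\dots,J_m)$ the space of invertible anti-Hermitian operators $v$ that anti-commute with all $J_l$, and by $C(J_1,\dots,J_m)$ the subspace where $v^2=-1$. On both spaces $\Zt$ acts by $v\mapsto\bar v$.
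\end{definition}

The operator $|v|=(-v^2)^{1/2}$ commutes with the $J_l$. Hence \emph{flattening}, $v\mapsto v|v|^{-t}$ for $0\le t\le1$, is an equivariant deformation retraction of $\widehat C$ onto $C$.

To a subspace $A$ associate the operator $v$ that equals $\ii$ on $A$ and $-\ii$ on $A^{\rm c}$. The condition $J_lA=A^{\rm c}$ says that $J_l$ anti-commutes with $v$, and the subspace $A^\perp=\gamma A^{\rm c}$ corresponds to $\bar v$. Thus $C_s(n)=C(J_1,\dots,J_s)$ as a $\Zt$-space, and $A_*$ becomes a real point $v_*$.

\begin{definition}
A point $v\in C(J_1,\dots,J_m)$ makes $W$ a representation of the complex Clifford algebra on $m+1$ generators. The \emph{multiplicity} $\mu(v)$ is the largest integer such that every irreducible representation of this algebra occurs at least $\mu(v)$ times in $W$.
\end{definition}

The least multiplicity does not decrease when a generator is forgotten. Indeed, the sum of all irreducible representations is faithful, so its restriction to the smaller Clifford algebra contains all irreducible representations of that algebra.

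For $v_*\in C_s(n)$ we recover the number $\mu$ of the introduction. If $s$ is odd, there is one irreducible representation, of dimension $2^{(s+1)/2}$. If $s$ is even, there are two, of dimension $2^{s/2}$. They are distinguished by the value of $J_1\cdots J_sv_*$, and their multiplicities are $p$ and $q$. For $s\equiv0\bmod4$ this product is real with square $-1$, which forces $p=q$.

\subsection{Doubling}

As in \cite{KZ}, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and equip $\C^2\oplus\!\!\!\!\!\!\phantom{\oplus}\llap{}$-valued vectors, that is $\C^2\otimes W=W\oplus W$, with the involution $\gamma\oplus\gamma$ and the generators
\begin{equation}\label{eq:double}
\tilde J_l=\sigma_1\otimes J_l,\qquad I=\ii\sigma_2\otimes1,\qquad K=\ii\sigma_3\otimes1 .
\end{equation}
The last one is imaginary. The others are real, and they define $C_{s+1}(2n)=C(\tilde J_1,\dots,\tilde J_s,I)$.

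\begin{lemma}\label{lem:double}
The map $v\mapsto\sigma_1\otimes v$ is an equivariant homeomorphism from $C_s(n)$ onto $C(\tilde J_1,\dots,\tilde J_s,I,K)$, and it preserves $\mu$.
\end{lemma}

\begin{proof}
The operators anti-commuting with $I$ and $K$ are those of the form $\sigma_1\otimes v$. Each remaining condition on $\sigma_1\otimes v$ is the same condition on $v$. The operators commuting with $I$ and $K$ are those of the form $1\otimes a$. So the two representations have the same commutant, hence the same non-zero multiplicities. The number of irreducible representations is also the same, as it depends only on the parity of the number of generators.
\end{proof}

\subsection{Compression}\label{sec:compr}

Maps and homotopies between $\Zt$-spaces are understood to be equivariant. Base points of complexes are fixed $0$-cells, and a subscript $0$ denotes the path component of the base point.

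Let $(Q,N)$ be a $\Zt$-CW pair. A \emph{compression} of a map $(Q,N)\to(Z',Z)$ is a homotopy, constant on $N$, from this map to a map into $Z$. We call $(Z',Z)$ \emph{$d$-connected} if a compression exists whenever $\dim Q\le d$. Two standard consequences of the homotopy extension property will be used (cf.\ \cite[Section~4.1]{Hatcher}).
\begin{enumerate}
\item[(a)] A map that is homotopic through maps of pairs to a map into $Z$ has a compression.
\item[(b)] Compressions can be built cell by cell. So $d$-connectedness need only be tested on the cells $(D^j,\partial D^j)$ and $\Zt\times(D^j,\partial D^j)$ with $j\le d$. It therefore means that the underlying pair and the pair of fixed-point sets are both $d$-connected in the ordinary sense.
\end{enumerate}

\section{The Bott map}\label{sec:bott}

\subsection{Bott paths}

Fix a module $W$ with generators $J_1,\dots,J_m,K$, where $\bar K=\varepsilon K$ and $\varepsilon=\pm1$. Put
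\[
X=C(J_1,\dots,J_m),\qquad Y=C(J_1,\dots,J_m,K),
\]
and let $v_*\in Y\subset X$ be a real base point. Let $\Omega$ be the space of paths $f:\Theta\to X$ from $-K$ to $K$, where $\Theta=[-\pi/2,\pi/2]$. Let $\widehat\Omega$ be the space of such paths in $\widehat C(J_1,\dots,J_m)$. On both spaces $\Zt$ acts by sending $f$ to the path $\theta\mapsto\overline{f(\varepsilon\theta)}$.

For any operator $a$ define the \emph{linear pencil}
\begin{equation}\label{eq:beta}
\beta(a)(\theta)=a\cos\theta+K\sin\theta .
\end{equation}
The involution takes $\beta(a)$ to $\beta(\bar a)$. For $v\in Y$ we have $\beta(v)^2=-1$, so $\beta$ embeds $Y$ equivariantly in $\Omega$. This is the Bott map.

\begin{remark}\label{rem:same}
In \cite{KZ} the Bott path of $v$ is obtained by applying $e^{t\pi Kv/2}$ to the $\ii$-eigenspace of $K$. The operator associated with the resulting subspace is $e^{t\pi Kv}K=K\cos\pi t+v\sin\pi t$. This is \eqref{eq:beta} with $\theta=\pi/2-\pi t$.
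\end{remark}

\subsection{From pencils to Bott paths}

Let $L$ be the space of all $a$ with $\beta(a)\in\widehat\Omega$. Identifying $a$ with $\beta(a)$, we have $Y\subset\Omega\subset\widehat\Omega$ and $Y\subset L\subset\widehat\Omega$.

\begin{lemma}\label{lem:pencil}
There is an equivariant deformation retraction of $L$ onto $Y$ that fixes $Y$ pointwise.
\end{lemma}

\begin{proof}
Write $a=KT$. Then $a\in L$ if and only if $T$ commutes with the $J_l$, satisfies $T^*=KTK^{-1}$, and has no real eigenvalue. For $0\le t\le1$ the function
\[
\varphi_t(z)=(1-t)z+t\,\ii\operatorname{sgn}(\operatorname{Im}z)
\]
is a holomorphic map of $\C\setminus\R$ to itself that commutes with complex conjugation. Hence $\varphi_t(T)$ has the same three properties, and $a\mapsto K\varphi_t(K^{-1}a)$ is a deformation of $L$. It is equivariant for either value of $\varepsilon$, because $\varphi_t$ is odd. It ends in the subspace where $T^2=-1$, which it fixes pointwise.

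This subspace is given by the equation $KaK^{-1}=a^{-1}$, and it contains $Y$. The equation implies $K|a|K^{-1}=|a|^{-1}$, so it is preserved by flattening. After flattening it reads $KaK^{-1}=-a$, which means that $a\in Y$.
\end{proof}

\section{From paths to pencils}\label{sec:lin}

\subsection{Rational approximation}

For real $\lambda\ne0$ the pencil $\beta(\lambda v_*)$ has square $-\lambda^2\cos^2\theta-\sin^2\theta$, so it is invertible on all of $\Theta$. The inverses of these pencils will be our approximants.

\begin{lemma}\label{lem:approx}
Let $Q$ be a compact Hausdorff space with involution $\tau$. Let $r$ be a continuous function on $Q\times\Theta$ whose values are anti-Hermitian and anti-commute with the $J_l$. Assume that $r(k,\pm\pi/2)=0$ and $r(\tau k,\varepsilon\theta)=\overline{r(k,\theta)}$. Then there are finitely many real numbers $\lambda_j\neq0$, and equivariant maps $b_j$ from $Q$ to the operators commuting with the $J_l$, such that the pencils $D_j=\beta(\lambda_jv_*)$ satisfy
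\begin{equation}\label{eq:approx}
\Big\|\,r-\cos^2\theta\,\sum\nolimits_j\big(D_j^{-1}b_j+b_j^*D_j^{-1}\big)\Big\|<1\qquad\text{on }Q\times\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Put $x=\tan\theta$. Consider the closed linear span in $C_0(\R)$ of the functions $(x+\ii\lambda)^{-1}$ with $\lambda\in\R\setminus\{0\}$. By partial fractions it is an algebra (squares arise as limits). It is closed under conjugation, separates points and has no common zero, so it is all of $C_0(\R)$ by the Stone--Weierstrass theorem. The span stays dense after multiplication by $\cos\theta$, since functions of compact support are divisible by $\cos\theta$. Using a partition of unity on $Q$, we see that for any finite-dimensional complex vector space $E$ the finite sums
\[
\cos\theta\,\sum\nolimits_j(x+\ii\lambda_j)^{-1}c_j(k),\qquad c_j:Q\to E\ \text{ continuous},
\]
are dense in $C_0(Q\times\R,E)$.

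Take for $E$ the space of all operators anti-commuting with the $J_l$, with left multiplication by $K^{-1}v_*$ in the role of $\ii$. This is possible because $K^{-1}v_*$ commutes with the $J_l$ and has square $-1$. The operators $b_j=Kc_j$ commute with the $J_l$, and
\[
\cos\theta\,(x+\lambda_jK^{-1}v_*)^{-1}c_j=\cos^2\theta\,D_j^{-1}b_j .
\]
So we can arrange that $\|r/2-\cos^2\theta\sum_jD_j^{-1}b_j\|<1/2$. The isometry that sends a function $g(k,\theta)$ to $\overline{g(\tau k,\varepsilon\theta)}$ fixes $r$ and the $D_j$. The inequality therefore survives when $b_j(k)$ is replaced by its average with $\overline{b_j(\tau k)}$, which is equivariant. Subtracting the adjoint of the expression under the norm gives \eqref{eq:approx}, because $r$ and $D_j$ are anti-Hermitian.
\end{proof}

\subsection{The Schur complement}

By \emph{adding bands} we mean the following. Choose a module $W'$ with generators $J_1',\dots,J_m',K'$, each real or imaginary like its counterpart on $W$, and a real point $v'\in C(J_1',\dots,J_m',K')$. Mark the spaces that belong to $W\oplus W'$ by a superscript $+$. We embed $X$ in $X^+$ and $Y$ in $Y^+$ by $v\mapsto v\oplus v'$, and $\Omega$ in $\Omega^+$ by $f\mapsto f\oplus\beta(v')$. The last two embeddings commute with $\beta$.

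\begin{proposition}\label{prop:lin}
Let $(Q,N)$ be a finite $\Zt$-CW pair and $f:(Q,N)\to(\Omega,Y)$ a map. Then bands can be added in such a way that $f:(Q,N)\to(\Omega^+,Y^+)$ has a compression.
\end{proposition}

\begin{proof}
Put $a(k)=f(k)(0)$ and apply Lemma \ref{lem:approx} to $r=f-\beta(a)$. Note that $r=0$ over $N$. On $W'=\bigoplus_j\C^2\otimes W$, with $\gamma$ acting on each copy of $W$, set
\[
J_l'=-\bigoplus\nolimits_j1\otimes J_l,\qquad K'=\bigoplus\nolimits_j\sigma_1\otimes K,\qquad w=\bigoplus\nolimits_j\lambda_j\,\sigma_1\otimes v_* ,
\]
and let $v'=w|w|^{-1}$. Define
\[
D=\beta(w)=\bigoplus\nolimits_j\begin{pmatrix}0&D_j\\ D_j&0\end{pmatrix},\qquad
B:W\to W',\quad B\psi=\bigoplus\nolimits_j\begin{pmatrix}\psi\\ b_j\psi\end{pmatrix}.
\]
Then $BJ_l=-J_l'B$, and \eqref{eq:approx} says that $\|r-\cos^2\theta\,B^*D^{-1}B\|<1$.

First move $f\oplus\beta(v')$ to $f\oplus D$ by undoing the flattening of $w$. Then continue with
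\begin{equation}\label{eq:F}
F_t=\begin{pmatrix}f-t^2r&-t\cos\theta\,B^*\\ t\cos\theta\,B&D\end{pmatrix},\qquad0\le t\le1 .
\end{equation}
This matrix is anti-Hermitian, anti-commutes with $J_l\oplus J_l'$, is equivariant, and equals $\pm(K\oplus K')$ at $\theta=\pm\pi/2$. The Schur complement of its invertible block $D$ is
\[
f-t^2\big(r-\cos^2\theta\,B^*D^{-1}B\big).
\]
This differs from the unitary operator $f$ by less than $1$ in norm. Hence $F_t$ is invertible, and we have a homotopy in $\widehat\Omega^+$.

Both at $t=1$ and over $N$, the upper left block of $F_t$ is $\beta(a)$, so that
\[
F_t=\beta\begin{pmatrix}a&-tB^*\\ tB&w\end{pmatrix}
\]
is a linear pencil. Thus the two moves form a homotopy of maps $(Q,N)\to(\widehat\Omega^+,L^+)$ that ends in $L^+$. By (a) of Section \ref{sec:compr}, $f$ has a compression into $L^+$ within $\widehat\Omega^+$. Follow it by the retraction of Lemma \ref{lem:pencil}, which does not move $f(N)\subset Y^+$. Finally, flatten the whole homotopy pointwise. Since this leaves $\Omega^+$ fixed, the result is a compression of $f$ into $Y^+$ within $\Omega^+$.
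\end{proof}

\begin{remark}
In physical terms, $F_1$ is a Dirac operator in which the original bands are coupled by $B$ to gapped auxiliary bands. Integrating these out produces a self-energy that approximates the non-linear part $r$ of the given path.
\end{remark}

\section{Connectivity of inclusions}\label{sec:incl}

To remove the added bands we need two facts about direct sums. Let $W$ and $W'$ be modules with matching lists of generators, $J=(J_1,\dots,J_m)$ and $J'$. Let $G$ and $G^+$ be the groups of unitary operators on $W$ and on $W\oplus W'$ that commute with the generators. For a subgroup $H\subset\Zt$, a superscript $H$ denotes fixed points.

\begin{lemma}\label{lem:sphere}
If every irreducible representation of the Clifford algebra on the generators occurs at least $\mu\ge1$ times in $W$, then the space $(G^+)^H/G^H$ is $(\mu-1)$-connected for both subgroups $H$.
\end{lemma}

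\begin{proof}
The words ``invariant'', ``irreducible'' and ``intertwiner'' will refer to the generators, together with $\gamma$ if $H=\Zt$. Orthogonal complements of invariant subspaces are invariant. So every module is a sum of irreducible ones, and these are unique up to isomorphism. By polar decomposition, isomorphic modules are unitarily isomorphic.

A chain of compact Lie groups $G_1\subset G_2\subset G_3$ gives a fiber bundle $G_2/G_1\to G_3/G_1\to G_3/G_2$. We may therefore add one summand at a time and assume that $W'$ is irreducible. For an intertwiner $\phi:W'\to W\oplus W'$, the Hermitian intertwiner $\phi^*\phi$ is then a scalar. Thus the isometric intertwiners form the unit sphere in the real vector space of all intertwiners. The group $(G^+)^H$ acts transitively on this sphere, since $\phi(W')^{\rm c}$ is always isomorphic to $W$. The stabilizer of the inclusion is $G^H$.

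The linear maps $W'\to W\oplus W'$ that commute with the generators form a complex vector space of dimension at least $\mu+1$. For $H=\Zt$ the intertwiners are a real form of it. In both cases the sphere has dimension at least $\mu$.
\end{proof}

Now let $Z=C(J)$ and $Z^+=C(J\oplus J')$. Take real points $v_*\in Z$ and $v'\in C(J')$, and embed $Z$ in $Z^+$ by $v\mapsto v\oplus v'$.

\begin{proposition}\label{prop:stab}
If $\mu(v_*)\ge\mu\ge1$, then the pair $(Z_0^+,Z_0)$ is $(\mu-1)$-connected.
\end{proposition}

\begin{proof}
We first check that $Z_0^H$ is the orbit of $v_*$ under conjugation by $G^H$. For nearby $v_1,v_2\in Z$, the operator $g=1-v_2v_1$ is invertible, commutes with the generators, and satisfies $gv_1=v_2g$. The same holds for its unitary part. So the orbits of $G$ are open. Since $G$ is a product of unitary groups, they are the components of $Z$. If $gv_*=vg$ with $g\in G$ and $v$ real, then the real operator $zg+\bar z\bar g$ satisfies the same equation. It is invertible for all but finitely many $z$ on the unit circle, and its unitary part lies in $G^{\Zt}$.

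Let $G_*\subset G$ and $G_*^+\subset G^+$ be the stabilizers of the base point. The inclusion of $Z_0^H$ in $(Z_0^+)^H$ now factors as
\[
G^H/G_*^H\longrightarrow(G^+)^H/G_*^H\longrightarrow(G^+)^H/(G_*^+)^H .
\]
The first map is the inclusion of a fiber in a bundle with base $(G^+)^H/G^H$. The second is a bundle projection with fiber $(G_*^+)^H/G_*^H$. Both of these spaces are $(\mu-1)$-connected by Lemma \ref{lem:sphere}, applied to the lists $J$ and $(J,v_*)$. Hence both maps are $(\mu-1)$-connected, and so is their composite. Now use (b) of Section \ref{sec:compr}.
\end{proof}

\section{Bijection in homotopy}\label{sec:bij}

We return to the setting of Section \ref{sec:bott}. Let $\mu$ be the multiplicity of $v_*$ as a point of $Y$. Its multiplicity as a point of $X$ is no smaller. By Proposition \ref{prop:stab}, the pairs $(Y_0^+,Y_0)$ and $(X_0^+,X_0)$ are therefore $(\mu-1)$-connected, whatever bands are added.

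\begin{proposition}\label{prop:conn}
If $\mu\ge4$, then the pair $(\Omega_0,Y_0)$ is $(\mu-3)$-connected.
\end{proposition}

\begin{proof}
Let $f:(Q,N)\to(\Omega_0,Y_0)$ be given, with $\dim Q\le\mu-3$. By (b) we may assume that $Q$ is finite. We may also assume that $Q$ is connected and $N$ is not empty. To arrange this, adjoin to $N$ a fixed point mapped to $v_*$, and join it to the components of $Q$ by pairs of arcs, each pair being mapped to a path in $\Omega_0$ and its image under the involution.

Add bands and compress $f$ into $Y^+$ by Proposition \ref{prop:lin}. The resulting map lands in $Y_0^+$, since $Q$ is connected, so it can be compressed further into $Y_0$. We obtain a compression $h:Q\times[0,1]\to\Omega^+$ of $f$ into $Y_0$. It remains to move $h$ from $\Omega^+$ into $\Omega$.

The unitary operator $u(\theta)=1\oplus e^{\theta K'v'/2}$ commutes with the $J_l\oplus J_l'$ and satisfies $\overline{u(\varepsilon\theta)}=u(\theta)$. It conjugates $v\oplus\beta(v')(\theta)$ to $v\oplus v'$ for every $v\in X$. Hence
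\[
(k,t,\theta)\longmapsto u(\theta)\,h(k,t)(\theta)\,u(\theta)^{-1}
\]
is an equivariant map $Q\times[0,1]\times\Theta\to X_0^+$. It takes values in $X_0$ on the subcomplex where $k\in N$, or $t\in\{0,1\}$, or $\theta=\pm\pi/2$. The domain has dimension at most $\mu-1$, so the map can be compressed into $X_0$ without being changed on that subcomplex. Read as a map $Q\times[0,1]\to\Omega_0$, the outcome is a compression of $f$ into $Y_0$.
\end{proof}

For a $\Zt$-CW complex $M$ with involution $\tau$ and base point $k_*$, let $\Sigma M$ be $M\times\Theta$ with each end collapsed to a point. Give it the involution $(k,\theta)\mapsto(\tau k,\varepsilon\theta)$ and the base point $(k_*,0)$. Thus $\Sigma M=SM$ for $\varepsilon=1$ and $\Sigma M=\tilde SM$ for $\varepsilon=-1$.

\begin{corollary}\label{cor:bij}
If $M$ is path-connected and $\dim M\le\mu-4$, then $\beta$ induces a bijection
\[
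\beta_*:[M,Y]_*^{\Zt}\longrightarrow[\Sigma M,X]_*^{\Zt}.
\]
\end{corollary}

\begin{proof}
Based maps from $M$ to $Y$ and to $\Omega$ land in $Y_0$ and $\Omega_0$. Proposition \ref{prop:conn}, applied to $(M,k_*)$, shows that $[M,Y]_*^{\Zt}\to[M,\Omega]_*^{\Zt}$ is surjective. Applied to $M\times[0,1]$ with the subcomplex $M\times\{0,1\}\cup\{k_*\}\times[0,1]$, it shows that this map is injective.

A based map $M\to\Omega$ is the same as a map $\Sigma M\to X$ that equals $\beta(v_*)$ on the arc $\{k_*\}\times\Theta$. Restriction of based maps from $\Sigma M$ to this arc is a fibration. Its base is contractible, because the arc contracts equivariantly to $(k_*,0)$. Hence $[M,\Omega]_*^{\Zt}=[\Sigma M,X]_*^{\Zt}$.
\end{proof}

The two halves of \eqref{eq:main} correspond to the two values of $\varepsilon$. In both statements $\mu$ is the multiplicity of the base point of $C_s(n)$. By Remark \ref{rem:same}, the maps are those of \cite{KZ}.

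\subsection{Adding a position-like dimension}

\begin{theorem}\label{thm:pos}
Let $s\ge1$, and let $M$ be a path-connected $\Zt$-CW complex with $\dim M\le\mu-4$. Then the Bott map induces a bijection
\[
[M,C_s(n)]_*^{\Zt}\longrightarrow[SM,C_{s-1}(n)]_*^{\Zt}.
\]
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:bij} with $m=s-1$ and the real generator $K=J_s$.
\end{proof}

\subsection{Adding a momentum-like dimension}

\begin{theorem}\label{thm:mom}
Let $s\ge0$, and let $M$ be a path-connected $\Zt$-CW complex with $\dim M\le\mu-4$. Then the diagonal map $v\mapsto\beta(\sigma_1\otimes v)$ induces a bijection
\[
[M,C_s(n)]_*^{\Zt}\longrightarrow[\tilde SM,C_{s+1}(2n)]_*^{\Zt}.
\]
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:bij} to the generators \eqref{eq:double}, where $K$ is imaginary. Then $X=C_{s+1}(2n)$, and Lemma \ref{lem:double} identifies $Y$ with $C_s(n)$.
\end{proof}

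\begin{remark}
Exchanging the roles of $I$ and $K$ in the last proof extends Theorem \ref{thm:pos} to $s=0$, with class $-1$ understood as the class of one imaginary generator. Deleting $\gamma$ and the $\Zt$-actions throughout proves the corresponding statements for the complex classes $A$ and $A$III, and with them complex Bott periodicity. Real Bott periodicity is Theorem \ref{thm:pos} for spheres with trivial action.
\end{remark}

\begin{remark}\label{rem:mu}
For $s\equiv2\bmod4$ it would not suffice to assume that $n$, or $\dim C_s(n)_0$, is large. Take $s=6$, $p=1$, $q$ large, and $M=\mathrm S^4$ with trivial action. The two sets in Theorem \ref{thm:pos} are then $\pi_4(\R\mathrm P^q)=0$ and $\pi_5(\U_{q+1}/\mathrm O_{q+1})=\mathbb Z$.
\end{remark}

\section{Stability bounds}\label{sec:bounds}

The bound $\mu-4$ is the same for all classes. It can be improved by keeping track of the spheres in Lemma \ref{lem:sphere}. For a given subgroup $H$, let $e$ and $e_*$ be the least dimensions of these spheres, over all irreducible $W'$, for the lists $J$ and $(J,v_*)$. These numbers do not decrease when $W$ is enlarged. The proof of Proposition \ref{prop:stab} thus shows that $Z_0^H\to(Z_0^+)^H$ is $\min(e-1,e_*)$-connected. Denote this number by $d_1$ for trivial $H$ and by $d_2$ for $H=\Zt$.

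We call $M$ \emph{stable for $Z$} if $\dim M<d_1$ and $\dim M^{\Zt}<d_2$. If such an $M$ is path-connected, then compression cell by cell shows that $[M,Z]_*^{\Zt}\to[M,Z^+]_*^{\Zt}$ is bijective.

\begin{corollary}
The map $\beta_*$ of Corollary \ref{cor:bij} is bijective whenever $M$ is path-connected and stable for $Y$, and $\Sigma M$ is stable for $X$.
\end{corollary}

\begin{proof}
Add enough bands for Corollary \ref{cor:bij} to apply. This changes neither of the two sets. It also commutes with $\beta_*$, by the homotopy $\beta(v)(\theta)\oplus\beta(v')(t\theta)$, $0\le t\le1$.
\end{proof}

The numbers $d_1$ and $d_2$ can be read off from the usual presentation of the classifying spaces as quotients of classical groups \cite[\S24]{Milnor}. A factor $\mathrm O_r$, $\U_r$ or $\mathrm{Sp}_{2r}\subset\U_{2r}$ contributes a sphere of dimension $r$, $2r+1$ or $4r+3$, respectively. For $Z=C_s(n)$ and $\mu\ge1$ this gives the following values, which agree with those of \cite[Section~8]{KZ}.
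\[
\begin{array}{c|cccccccc}
s\bmod 8&0&1&2&3&4&5&6&7\\\hline
d_1&2\mu+1&2\mu&2\mu+1&2\mu&2\mu+1&2\mu&2\mu+1&2\mu\\
d_2&2\mu-1&2\mu&2\mu+3&2\mu+2&2\mu+1&\mu&\mu&\mu-1
\end{array}
\]

\end{document}
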